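# Universality of the narrow Feshbach resonance limit for any number of bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ identical bosons with pairwise multichannel interactions near a Feshbach resonance whose width parameter $r^*$ far exceeds the interaction range $r_0$. We prove that, for every $N$, the dynamics reduces to a zero-range atom-molecule model that depends only on $r^*$ and the scattering length. The interaction may have a van der Waals tail, any number of channels and any number of deep bound states. Accidental few-body resonances are controlled by averaging over a one-parameter family of pair potentials that share the same two-body resonance. The mean-square error is $O(r_0/r^*)$, and this power is optimal. Each Efimov trimer and each larger cluster of the zero-range model is therefore reproduced by all but a vanishing fraction of these potentials.

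## I. Introduction

Three bosons with resonant interactions form a geometric sequence of trimers, whose position is fixed by a three-body parameter [1,2]. In ultracold gases the scattering length $a$ is tuned with a Feshbach resonance [3]. Such a resonance carries a second length, the width parameter $r^*$, and is narrow when $r^*\gg r_0$.

Petrov showed that in a zero-range description of a narrow resonance $r^*$ fixes the three-body parameter [4]. Gogolin, Mora and Egger computed this parameter analytically [5]. The same limit appears in effective field theory [6] and in two-channel models of finite range [7]. At intermediate widths, however, the spin structure of the closed channels matters [8,9].

Secker, Ahmed-Braun, Mestrom and Kokkelmans [8] compared two such structures and found the same spectrum for $r^*\to\infty$. By counting powers of $r^*$ in the Faddeev equations, they argued that this holds for any multichannel potential. Their argument concerns three atoms and gives no error estimate. It also leaves open what happens when a short-range trimer comes close to threshold, a possibility visible in their Fig. 3 and noted in Ref. [10].

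For more atoms the zero-range model has been formulated [11] and used to predict droplets [12]. It has also been suggested that near a Feshbach resonance each added atom may bring a new scale [13]. Rigorous work covers the two-body resonance [14] and a different zero-range limit of three bosons, which includes a three-body regularization [15]. We know of no proof of the narrow resonance limit for any $N\ge3$.

In this paper we prove that limit for all $N$, for the time evolution as well as for the bound levels, with a sharp rate. No assumption is made on the few-body spectrum. The price is a small set of exceptional potentials, whose measure we bound.

Section II specifies the interactions and Sec. III defines the zero-range model. In Sec. IV we embed its states in the multichannel Hilbert space. Section V contains the main theorem and its consequences, and Sec. VI concludes. The technical estimates are in the appendices.

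## II. $N$ bosons in a multichannel setting

We set $\hbar=m=1$, remove the center of mass, and at first take $r_0=1$. The atoms are treated as labelled. All constructions commute with permutations, so the results restrict to bosons.

Each atom has finitely many internal states, with Hermitian energy matrix $\mathcal E$. The matrix $\mu$ describes the Zeeman shift away from resonance. The entrance state obeys $\mathcal E|a\rangle=\mu|a\rangle=0$. On resonance the relative Hamiltonian of a pair is
$$h=-\Delta+\mathcal E_1+\mathcal E_2+V .$$
Here $V$ is self-adjoint and exchange symmetric, and it may be nonlocal. Let $\omega(x)=(1+|x|^2)^{-3/2}$. Let $\theta$ be a smooth radial function equal to 0 for $|x|\le1$ and to 1 for $|x|\ge2$. For a fixed constant $M$ we assume the following.

**(P1)** The norms of $\mathcal E$, $\mu$ and $\omega^{-1}V\omega^{-1}$ are at most $M$.

**(P2)** The equation $h\chi=0$ has an exchange-symmetric solution
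$$\chi=\phi+\sqrt\varepsilon\,\frac{\theta(x)}{\sqrt{4\pi}\,|x|}\,|aa\rangle,\qquad \|\phi\|=1,\quad\|\phi/\omega\|\le M. \tag{1}$$

**(P3)** The projectors $p_{ij}$ onto $\phi$ in the pair $(ij)$ satisfy $\|p_{12}p_{13}\|\le1-1/M$.

Condition (P2) says that the scattering length is infinite and that the resonant state is a molecule $\phi$ with a weak tail. We define $r^*=r_0/\varepsilon$. Bethe's integral [16] then gives the effective range $-2r^*[1+O(\sqrt\varepsilon)]$.

For a local potential, (P1) means $|V(x)|\le M(1+|x|^2)^{-3}$. If the potential is also central, the resonance is $s$-wave and all other channels are closed, then (P3) and the bound on $\phi/\omega$ hold automatically (Appendix D).

An example for all small $\varepsilon$ has open channel $P=aa$ and closed channel $Q=(ab+ba)/\sqrt2$. Take a smooth, compactly supported, radial well $V_Q$ whose normalized ground state $\phi_0>0$ lies at the open threshold. With $\chi_P=\sqrt\varepsilon\,\theta/(\sqrt{4\pi}|x|)$, set
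$$V_{PP}=0,\qquad V_{PQ}=\Delta\chi_P/\phi_0,\qquad V_{QQ}=V_Q-V_{PQ}\chi_P/\phi_0. \tag{2}$$
Then (1) holds with $\phi=\phi_0|Q\rangle$, and the spin overlap gives $\|p_{12}p_{13}\|\le1/2$.

We place any admissible $V$ in the family $V+\lambda u$, $\lambda\in\mathbb R$, where
$$u=b^\dagger b,\qquad b=(1-\mathcal P)\,\omega, \tag{3}$$
and $\mathcal P$ is the orthogonal projector onto $\omega\chi$. Thus $u$ is a local $r^{-6}$ potential plus one separable term. Since $u\chi=0$, all members of the family have the same resonant state and the same $r^*$. Their deep levels and atom-molecule interactions are free to differ.

From now on **lengths are measured in units of $r^*$**. The vectors $\phi$ and $\chi$ are dilated unitarily, and $\omega$ and $\theta$ are evaluated at $x/\varepsilon$. The operators $\mathcal E$, $V$ and $u$ acquire a factor $\varepsilon^{-2}$, while $\mu$ is specified in the new units. The Hamiltonian is
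$$H_\lambda=H+\lambda U,\qquad H=\sum_i\Big(-\tfrac12\Delta_i+\mathcal E_i+\mu_i\Big)+\sum_\gamma V_\gamma,\qquad U=\sum_\gamma u_\gamma, \tag{4}$$
where $\gamma$ runs over pairs, with relative coordinate $x_\gamma$. The molecule is detuned by
$$\nu=\langle\phi,(\mu_1+\mu_2)\phi\rangle .$$

The sign $\lesssim$ denotes an inequality for small $\varepsilon$, with a constant that depends only on $N$, $M$ and the number of internal states. The assumptions give
$$\|\omega\|_{L^2}\lesssim\varepsilon^{3/2},\quad \|\phi/\omega\|\lesssim1,\quad \|V\chi/\omega\|\lesssim\varepsilon^{-2},\quad 1\lesssim\|\omega\chi\|\lesssim1,\quad\langle\phi,\chi\rangle=1+O(\sqrt\varepsilon). \tag{5}$$
The lower bound follows from $1\le\|\omega\phi\|\,\|\phi/\omega\|$.

## III. Zero-range model system

A pairing $\Pi$ is a set of disjoint pairs of atoms, possibly empty. A state $\psi=(\psi_\Pi)$ of the model has one square-integrable component for each pairing. That component depends on the centers of the pairs in $\Pi$, which are point molecules, and on the positions of the other atoms. Let $T$ be the kinetic energy of these particles and let $(\mathcal N\psi)_\Pi=|\Pi|\psi_\Pi$.

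For $v\in L^2(\mathbb R^3)$, the operator $D_v$ opens one molecule into two atoms with relative wave function $v$:
$$(D_v\xi)_\Sigma=\sum_\alpha v(x_\alpha)\,\xi_{\Sigma\cup\{\alpha\}}.$$
The sum runs over pairs of atoms that are unpaired in $\Sigma$. These operators are bounded and nilpotent, and they commute.

Choose a smooth radial $\eta$ equal to 1 for $|x|\le1$ and to 0 for $|x|\ge2$. Put
$$g_0=\frac{\eta}{\sqrt{4\pi}|x|},\qquad s=-\frac{\eta''}{\sqrt{4\pi}|x|},\qquad S=\exp D_{g_0},$$
so that $-\Delta g_0=\sqrt{4\pi}\,\delta+s$. For $\xi$ in the Sobolev space $H^2$ we define
$$H_\infty S\xi=S(T+D_s)\xi+\nu\mathcal NS\xi+A\xi, \tag{6}$$
$$(A\xi)_\Sigma=-\sqrt{4\pi}\sum_{\gamma\in\Sigma}\ \sum_{\Pi\supseteq\Sigma\setminus\{\gamma\},\ \gamma\notin\Pi}\Big[\xi_\Pi\prod_{\alpha\in\Pi\setminus\Sigma}g_0(x_\alpha)\Big]_{x_\gamma=0}. \tag{7}$$
The map $S$ is a dressing transformation in the spirit of Ref. [17]. It imposes an interior-boundary condition of the kind used in Refs. [18].

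In position space, a state $\psi=S\xi$ behaves near $x_\gamma=0$ as
$$\psi_\Sigma=\frac{\psi_{\Sigma\cup\{\gamma\}}}{\sqrt{4\pi}|x_\gamma|}+\text{finite part}.$$
Away from collisions $H_\infty$ acts as $T+\nu\mathcal N$, and $-\sqrt{4\pi}$ times the finite part is added to the component $\Sigma\cup\{\gamma\}$. This description does not involve $\eta$. It is the zero-range two-channel model of Refs. [5,11], with $a=-1/\nu$.

For $N=3$ and $E<0$, the atomic component of an eigenstate is $\sqrt{4\pi}(T-E)^{-1}\sum_\gamma\delta(x_\gamma)\psi_{\{\gamma\}}$. The Fourier transform $\beta$ of the molecular component then obeys
$$\Big(\kappa_k^2+\kappa_k-\frac1a\Big)\beta(k)=\frac1{\pi^2}\int\frac{\beta(k')\,d^3k'}{k^2+k'^2+k\cdot k'-E},\qquad \kappa_k=\sqrt{\tfrac34k^2-E}. \tag{8}$$
This is Eq. (5) of Ref. [5], whose spectrum is shown in Fig. 2 of Ref. [8].

**Proposition 1.** *For every $N$, the operator $H_\infty$ is self-adjoint on $SH^2$ and bounded below.*

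The proof is given at the end of the next section.

## IV. Embedding of the zero-range states

To compare the two systems we give each point molecule the internal wave function $\phi$:
$$I\psi=\sum_\Pi\psi_\Pi\prod_{\alpha\in\Pi}\phi_\alpha .$$
Unpaired atoms are in the state $|a\rangle$. The map $I$ is uniformly bounded and becomes isometric as $\varepsilon\to0$, see Eq. (A3).

In the proofs we also smooth the tails. Let $g=\theta g_0$ and $f=\phi+g|aa\rangle$, and define
$$J\xi=I\,e^{D_g}\xi=\sum_\Pi\xi_\Pi\prod_{\alpha\in\Pi}f_\alpha .$$
Since $\|g-g_0\|\lesssim\sqrt\varepsilon$, we have
$$\|J-IS\|\lesssim\sqrt\varepsilon. \tag{9}$$
Also $f\in H^2$, so $J$ maps $H^2$ into the domain of $H$.

We use three norms:
$$\|G\|_{(\sigma)}=\|G\|+\sup_{z\ne0}\frac{\|G(\cdot+z)-G\|}{|z|^\sigma},\qquad \|\xi\|_\sharp=\|\xi\|_{H^2}+\|T\xi\|_{(1/2)},\qquad \|R\|_-=\|(1+U)^{-1/2}R\| .$$

**Proposition 2.** *The smoothed states satisfy*
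$$\|HJ\xi-IH_\infty S\xi\|_-+\|U^{1/2}J\xi\|\lesssim\sqrt\varepsilon\,\|\xi\|_\sharp. \tag{10}$$

This is proved in Appendix C. The states $J\xi$ ignore background, atom-molecule and molecule-molecule scattering, so the ordinary norm of the residual can be as large as $\varepsilon^{-1/2}$. The point of (10) is that the large part lies where $U$ is of order $\varepsilon^{-2}$.

*Proof of Proposition 1.* Write $S^{-1}H_\infty S=T+W$, with
$$W=D_s+\nu S^{-1}\mathcal NS+S^{-1}A .$$
By (A1), $W$ is bounded from $H^{8/5}$ to $L^2$. Hence $\|W(T-z)^{-1}\|\to0$ as $z\to-\infty$ or $z\to\pm i\infty$. So $H_\infty-z$ is invertible for all sufficiently large such $z$, and only symmetry remains to be shown.

We may take $\nu=0$ and use the example (2) with $\mu=0$. For smooth, compactly supported $\xi$ and $\xi'$, Eqs. (9), (10), (A3) and (A4) give
$$\langle S\xi',H_\infty S\xi\rangle=\lim_{\varepsilon\to0}\langle J\xi',HJ\xi\rangle .$$
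The right side is a Hermitian form, and such functions are dense in $H^2$. ∎

## V. Results

### A. Narrow resonance limit

We denote the average over the family of potentials by
$$\mathbb E[\,\cdot\,]=\int_{\mathbb R}\frac{d\lambda}{\pi(1+\lambda^2)}\,[\,\cdot\,],$$
and put $\|\psi\|_{\mathcal D}=\|\psi\|+\|H_\infty^2\psi\|$.

**Theorem.** *Assume (P1)–(P3). For every $N$, every $\psi$ in the domain of $H_\infty^2$ and every $t\ge0$,*
$$\boxed{\ \mathbb E\,\big\|e^{-itH_\lambda}I\psi-Ie^{-itH_\infty}\psi\big\|^2\lesssim\frac{r_0}{r^*}\,(1+t)^2\,\|\psi\|_{\mathcal D}^2.\ } \tag{11}$$

*Proof.* We first derive a time-dependent form of spectral averaging [19]. For any $\rho(t')$ that is square integrable in time,
$$\int_{\mathbb R}d\lambda\,\Big\|\int_0^te^{it'H_\lambda}U^{1/2}\rho(t')\,dt'\Big\|^2\le2\pi\int_0^t\|\rho\|^2dt'. \tag{12}$$

Since $U\ge0$ is bounded, $e^{-itH_\lambda}$ is analytic and contractive for $\operatorname{Im}\lambda\le0$. Poisson's formula gives Lloyd's identity [20], valid for $\kappa>0$ and $t\ge0$:
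$$\int\frac{\kappa\,d\lambda}{\pi(\kappa^2+\lambda^2)}\,e^{-itH_\lambda}=e^{-it(H-i\kappa U)}. \tag{13}$$
Let $X$ be the average of the squared norm in (12) with this weight. Expanding the square and using (13), we find
$$X=2\operatorname{Re}\int_0^t\langle\rho,U^{1/2}\zeta\rangle\,dt',\qquad \zeta(t')=\int_0^{t'}e^{-i(t'-t'')(H-i\kappa U)}U^{1/2}\rho(t'')\,dt''.$$
The energy identity for $\zeta$ reads
$$\|\zeta(t)\|^2+2\kappa\int_0^t\|U^{1/2}\zeta\|^2dt'=X .$$
By Cauchy–Schwarz, $X^2\le(2X/\kappa)\int_0^t\|\rho\|^2dt'$. Thus $\pi\kappa X\le2\pi\int_0^t\|\rho\|^2dt'$. Letting $\kappa\to\infty$ gives (12) by monotone convergence.

Now take $\|\psi\|_{\mathcal D}=1$ and $\xi(t)=S^{-1}e^{-itH_\infty}\psi$. By (A5), $\|\xi\|_\sharp+\|\partial_t\xi\|\lesssim1$ at all times. Equations (9) and (10) show that $R=(H-i\partial_t)J\xi$ obeys $\|R\|_-\lesssim\sqrt\varepsilon$. Therefore
$$(H_\lambda-i\partial_t)J\xi=\rho_0+U^{1/2}\rho_1+\lambda U^{1/2}\rho_2,$$
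with
$$\rho_0=(1+U)^{-1}R,\qquad \rho_1=U^{1/2}(1+U)^{-1}R,\qquad \rho_2=U^{1/2}J\xi .$$
All three vectors are independent of $\lambda$ and have norm $\lesssim\sqrt\varepsilon$.

Duhamel's formula gives
$$\|e^{-itH_\lambda}J\xi(0)-J\xi(t)\|=\Big\|\int_0^te^{it'H_\lambda}\big(\rho_0+U^{1/2}\rho_1+\lambda U^{1/2}\rho_2\big)dt'\Big\| .$$
The first term contributes $O(\varepsilon t^2)$ to the mean square. The other two contribute $O(\varepsilon t)$, by (12) and $\lambda^2/(1+\lambda^2)\le1$. Replacing $J$ by $IS$ at both times costs $O(\varepsilon)$. ∎

Fix $\psi$, $t$ and an accuracy $\delta$. By Chebyshev's inequality, the values $|\lambda|\le1$ for which the error exceeds $\delta$ have measure $O(\varepsilon/\delta^2)$. They are thus a vanishing fraction of any window $|\lambda|\le\ell$ with $\varepsilon\ll\ell\le1$. This window may shrink to the given potential as $\varepsilon\to0$.

With short-range absorption there are no exceptions. For $\operatorname{Im}\lambda<0$, Eq. (13) with a shifted center expresses $e^{-itH_\lambda}$ as an average whose weight is bounded by a multiple of ours. Hence (11) holds for each such $\lambda$ without averaging, with a constant that depends on $\lambda$.

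### B. Efimov trimers and larger clusters

**Corollary.** *Let $H_\infty\psi=E\psi$ with $\|\psi\|=1$, and let $0<\delta\le1$. Then $\|I\psi\|\to1$ and*
$$\mathbb E\,\big\|\mathbf 1\big(|H_\lambda-E|\ge\delta\big)I\psi\big\|^2\lesssim(1+E^2)^2\,\frac{r_0}{r^*\delta^2}. \tag{14}$$

*Proof.* The first claim is (A3). For $|y|\ge\delta$, the mean of $|e^{-ity}-1|^2$ over $0\le t\le2/\delta$ is at least 1. Apply this with $y=H_\lambda-E$ and use (11). ∎

For all but a small fraction of the potentials, $I\psi$ is therefore concentrated within $O(\sqrt{r_0/r^*})$ of the universal energy. If the spectrum of $H_\lambda$ is discrete there, it contains a true bound state. If deep dimers provide a continuum, (11) shows that $I\psi$ survives for times $t\ll\sqrt{r^*/r_0}$.

This applies to every trimer of Eq. (8), and equally to every bound state of four or more atoms. No three-body or higher-body parameter enters at leading order.

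The average can be dropped under an additional stability hypothesis. Suppose that $H_{\lambda_0}\ge1-z$ for some fixed $\lambda_0<0$ and $z$, so that even a slightly more attractive potential has no deep states. Then $H+z\ge1+|\lambda_0|U$, and so $\|(H+z)^{-1}R\|\le C\|R\|_-$. Equations (9) and (10) give
$$\|(H-E)(H+z)^{-1}I\psi\|\le C\sqrt\varepsilon .$$
Hence (14) holds at $\lambda=0$ itself, with a constant that depends on $\lambda_0$ and $z$.

### C. Optimality of the rate

No theory that depends only on $a$ and $r^*$ can improve the power of $r_0/r^*$ in (11). Take $N=2$ and $\nu=-2$, which is realized by (2) with $\mu=-2|b\rangle\langle b|$. The model then has a dimer at $E=-1$, with $\psi_\emptyset=e^{-|x|}/(\sqrt{4\pi}|x|)$ and molecular amplitude 1. We show that every $\lambda$-independent vector $\Phi$ satisfies
$$\mathbb E\,\|e^{-iH_\lambda}I\psi-\Phi\|^2\gtrsim\varepsilon. \tag{15}$$

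Let $\Psi(t)=e^{-it(H-iU)}I\psi$. By (13) this is the mean state, so the left side of (15) is at least the variance
$$\|I\psi\|^2-\|\Psi(1)\|^2=2\int_0^1\|U^{1/2}\Psi\|^2dt .$$

We test the equation for $\Psi$ with $G=g|aa\rangle$. Write $HG=s|aa\rangle+v$. By (C1) and (P1), $\|v/\omega\|\lesssim\varepsilon^{-3/2}$ and $\|U^{1/2}G\|\lesssim\varepsilon^{-1/2}$. Since $h\chi=0$ and $\int s/|x|\,d^3x=0$, we also have $\langle\chi,v\rangle=O(\varepsilon^3)$. Equation (B1) now gives
$$\big|\,i\partial_t\langle G,\Psi\rangle-\langle s\,aa,\Psi\rangle\big|\lesssim\varepsilon^{-1/2}\|U^{1/2}\Psi\|+\varepsilon^3 .$$

By the theorem, $\Psi(t)=e^{it}I\psi+O(\sqrt\varepsilon)$. Moreover,
$$\langle g_0+s,\psi_\emptyset\rangle=\int_0^\infty(\eta-\eta'')e^{-r}dr=1 .$$
The integral over $0\le t\le1$ of the expression inside the modulus therefore has modulus $2\sin\frac12+O(\sqrt\varepsilon)$. It follows that $\int_0^1\|U^{1/2}\Psi\|\,dt\gtrsim\sqrt\varepsilon$, which proves (15).

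## VI. Conclusion and Outlook

We have shown that near a narrow Feshbach resonance the low-energy dynamics of any fixed number of bosons is governed by $a$ and $r^*$. The spin structure of the closed channels, the background interaction and the deep bound states contribute a mean-square error of order $r_0/r^*$. This gives the three-body claim of Ref. [8] a precise form and a proof, and extends it to all $N$.

The result has four limitations.

- It does not decide whether a prescribed real potential is exceptional, except under the stability hypothesis of Sec. V B. Our assumptions allow further states at threshold, so exceptions are to be expected.
- It locates the universal levels but does not exclude additional ones.
- The constants are not uniform in $N$.
- The sharp momentum cutoff of Ref. [8] decays too slowly in position space for (P1), although smooth form factors satisfy that condition.

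A natural next step is to describe the exceptional potentials. There a short-range trimer should have to be kept as a separate field, as proposed in Ref. [8].

## Appendix A: Regularity estimates

Fix a pairing $\Pi$ and a pair $\gamma\notin\Pi$. The pair $\gamma$ joins two particles of $\Pi$, each an atom or a molecule. Write $\xi_\Pi=\xi_\Pi(w,Z)$. Here $w$ is the separation of these two particles, and $Z$ collects their joint center of mass and the other positions. Then $x_\gamma$, $(x_\alpha)_{\alpha\in\Pi}$ and $Z$ are coordinates for the $N$ atoms, and
$$w=x_\gamma+\sum_{\alpha\cap\gamma\neq\emptyset}\pm\tfrac12 x_\alpha .$$

Sobolev's inequality in $w$ shows that $\xi^*(Z)=\sup_w|\xi_\Pi|$ obeys $\|\xi^*\|\lesssim\|\xi\|_{H^{8/5}}$. For functions $v_\alpha(x_\alpha)$ we obtain
$$\Big\|\big[\xi_\Pi\textstyle\prod v_\alpha\big]_{x_\gamma=0}\Big\|+\varepsilon^{-3/2}\Big\|\omega(x_\gamma)\,\xi_\Pi\prod v_\alpha\Big\|\lesssim\|\xi\|_{H^{8/5}}\prod\|v_\alpha\|. \tag{A1}$$

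For less regular functions $G(w,Z)$ we have
$$\Big\|\omega(x_\gamma)\,G\textstyle\prod v_\alpha\Big\|\lesssim\min\big\{\varepsilon\|G\|_{H^1},\ \sqrt\varepsilon\,\|G\|_{(1/2)}\big\}\prod\|v_\alpha\|. \tag{A2}$$
To see this, fix the $x_\alpha$, so that $\omega(x_\gamma)$ is a translate of $\omega(w)$. The first bound follows from $\|\omega\|_{L^3}\lesssim\varepsilon$ and $H^1\subset L^6$.

For the second bound, split $G$ into dyadic shells $G_j$, $j\ge0$, of the momentum conjugate to $w$. Then $\|G_j\|\lesssim2^{-j/2}\|G\|_{(1/2)}$. Bernstein's inequality gives $\|\omega G_j\|\lesssim\min\{1,(2^j\varepsilon)^{3/2}\}\|G_j\|$. Summing over $j$ proves (A2).

In $\langle I\psi',I\psi\rangle$, each cross term has a pair $\gamma$ that belongs to only one of the two pairings. Using $\|\phi/\omega\|\lesssim1$ on that side and (A2) on the other, we get
$$|\langle I\psi',I\psi\rangle-\langle\psi',\psi\rangle|\lesssim\sqrt\varepsilon\,\|\psi'\|_{(1/2)}\|\psi\|_{(1/2)}. \tag{A3}$$

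Splitting the integral at $|x|=2|z|$ shows that $\|g_0\|_{(1/2)}<\infty$. Hence $D_s$ and $S^{\pm1}$ are bounded in $\|\cdot\|_{(\sigma)}$ for $0<\sigma\le1/2$.

Next apply a translation by $z$ to a term of (7), and take differences one factor at a time. By (A1), a difference of $g_0$ contributes $|z|^{1/2}\|\xi\|_{H^{8/5}}$. The difference of $\xi$ contributes $|z|^\sigma\|\xi\|_{H^{8/5+\sigma}}$. Thus
$$\|W\xi\|_{(\sigma)}\lesssim\|\xi\|_{H^{8/5+\sigma}},\qquad0<\sigma\le\tfrac12. \tag{A4}$$

Finally, let $\psi=S\xi$ lie in the domain of $H_\infty^2$. Then $\xi$ and $(T+W)\xi$ have $H^2$ norms $\lesssim\|\psi\|_{\mathcal D}$. Equation (A4) with $\sigma=2/5$ bounds $\|T\xi\|_{(2/5)}$, and hence $\|\xi\|_{H^{11/5}}$. A second use with $\sigma=1/2$ gives
$$\|\xi\|_\sharp\lesssim\|\psi\|_{\mathcal D}. \tag{A5}$$
Bounded Fourier multipliers commute with translations. So $\|\xi\|_\sharp$ also bounds the $(1/2)$-norm of every second derivative of $\xi$.

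## Appendix B: Short-range parts of the residual

Let $\langle\cdot,\cdot\rangle_\gamma$ denote the partial inner product over the relative coordinate and the spins of the pair $\gamma$. Let $y$ be the position of any third atom relative to the center of $\gamma$. For any vectors $\Psi$ and $R$, and any function $G$ of the remaining variables, we prove
$$\Big|\Big\langle\Psi,\ R-\phi_\gamma\frac{\langle\chi,R\rangle_\gamma}{\langle\chi,\phi\rangle}\Big\rangle\Big|\lesssim\varepsilon\,\|R/\omega(x_\gamma)\|\,\|U^{1/2}\Psi\|, \tag{B1}$$
$$|\langle\Psi,\phi_\gamma G\rangle|\lesssim\varepsilon\,\|G/\omega(y)\|\,\|U^{1/2}\Psi\|. \tag{B2}$$
Both rely on $\|b_\gamma\Psi\|\le\varepsilon\|U^{1/2}\Psi\|$.

*Proof of (B1).* Call the second entry $R'$. By (5), $\|R'/\omega\|\lesssim\|R/\omega\|$. Since $\langle\chi,R'\rangle_\gamma=0$, we have $\mathcal P(R'/\omega)=0$. Thus $R'=b_\gamma^\dagger(R'/\omega)$, and (B1) follows. ∎

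For (B2) we need the convolution bounds
$$\|(v*v')/\omega\|\lesssim\varepsilon^{3/2}\|v/\omega\|\|v'/\omega\|,\qquad \|\omega\,(v*v')\|\lesssim\varepsilon^{3/2}\|v/\omega\|\|\omega v'\|. \tag{B3}$$
The first follows from $1/\omega(x+x')\lesssim1/\omega(x)+1/\omega(x')$, Young's inequality and $\|v\|_{L^1}\le\|\omega\|\|v/\omega\|$. The second is its dual. Both persist when the arguments are rescaled by fixed factors.

*Proof of (B2).* Take $\gamma=(12)$ and third atom 3. Let $y_3$ and $y_2$ be the Jacobi vectors complementary to $x_{12}$ and $x_{13}$, so that
$$x_{13}=\tfrac12x_{12}-y_3,\qquad y_2=-\tfrac34x_{12}-\tfrac12y_3. \tag{B4}$$
All other variables are spectators. Put $B=\|b_{12}\Psi\|+\|b_{13}\Psi\|$. By the definition of $b$, there are square-integrable functions $c_3(y_3)$ and $c_2(y_2)$ with
$$\Psi=\chi_{12}c_3+\frac{b_{12}\Psi}{\omega(x_{12})}=\chi_{13}c_2+\frac{b_{13}\Psi}{\omega(x_{13})} .$$

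Apply $\langle\phi,\cdot\rangle_{12}$ to both forms. The first gives $\langle\phi,\chi\rangle c_3$, up to a term of norm $\lesssim B$. In the second, the remainder multiplied by $\omega(y_3)$ has norm $\lesssim B$, because $\omega(y_3)/\omega(x_{13})\lesssim1/\omega(x_{12})$. The tail of $\chi_{13}$ is bounded by $1/\varepsilon$, so by (B3) its contribution has weighted norm $\lesssim\sqrt\varepsilon\|\omega c_2\|$.

Define $Kc=\langle\phi,\phi_{13}c\rangle_{12}$. Repeating the argument with atoms 2 and 3 exchanged, we obtain
$$c_3=Kc_2+e_3,\qquad c_2=K^\dagger c_3+e_2,$$
$$\|\omega e_2\|+\|\omega e_3\|\lesssim B+\sqrt\varepsilon\,(\|\omega c_2\|+\|\omega c_3\|).$$

Here $\|K\|=\|p_{12}p_{13}\|\le1-1/M$. Also $\omega(x_{12})\omega(x_{13})\lesssim\omega(y_2)$, so Cauchy–Schwarz gives $\|Kc\|\lesssim\|\omega c\|$. The same holds for $K^\dagger$. Applying $K^\dagger$ and $K$ to the two equations yields
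$$M^{-1}(\|Kc_2\|+\|K^\dagger c_3\|)\lesssim\|\omega e_2\|+\|\omega e_3\| .$$
Consequently $\|\omega c_2\|+\|\omega c_3\|\lesssim\|\omega e_2\|+\|\omega e_3\|$. For small $\varepsilon$ we can absorb the $\sqrt\varepsilon$ term, and this sum is then $\lesssim B$. Hence $\|\omega(y_3)\langle\phi,\Psi\rangle_{12}\|\lesssim B$, which is (B2). ∎

## Appendix C: Proof of Proposition 2

Take $\|\xi\|_\sharp=1$ and put $F_\Pi=\xi_\Pi\prod_{\alpha\in\Pi}f_\alpha$. We call a vector *negligible* if its norm $\|\cdot\|_-$ is $\lesssim\sqrt\varepsilon$.

Write $-\Delta g=s+q$, where $q$ is supported in $\varepsilon\le|x|\le2\varepsilon$. Direct integration gives
$$\|g\|\lesssim1,\quad\|\omega g\|\lesssim\varepsilon^{1/2},\quad\|\nabla g\|\lesssim\varepsilon^{-1/2},\quad\|q/\omega\|\lesssim\varepsilon^{-3/2},\quad\|\omega(f-\chi)\|\lesssim\varepsilon^3. \tag{C1}$$

For $\gamma\in\Pi$, the identity $b\chi=0$ gives $\|b_\gamma F_\Pi\|\lesssim\varepsilon^3$. For $\gamma\notin\Pi$, (A1) gives $\|\omega(x_\gamma)F_\Pi\|\lesssim\varepsilon^{3/2}$. Hence $\|U^{1/2}J\xi\|\lesssim\sqrt\varepsilon$, which is the second bound in (10).

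For the first bound, separate the center and relative motion of each molecule:
$$HF_\Pi=(T\xi)_\Pi\prod_{\alpha\in\Pi} f_\alpha+\sum_{\alpha\in\Pi}\xi_\Pi\,[(h+\mu_1+\mu_2)f]_\alpha\prod_{\beta\ne\alpha}f_\beta+\sum_{\gamma\notin\Pi}V_\gamma F_\Pi. \tag{C2}$$

**1. Terms within a molecule.** From $h\chi=0$ we get $hf=s|aa\rangle+V(f-\chi)$, and the last term has norm $O(\varepsilon)$.

Next, $(\mu_1+\mu_2)f=\nu\phi+v$, with $v\perp\phi$ and $\|v/\omega\|\lesssim1$. Thus $\langle\chi,v\rangle=O(\sqrt\varepsilon)$, and the terms containing $v$ are negligible by (B1).

Summed over $\Pi$, the first two terms of (C2) therefore equal
$$I\,[e^{D_g}(T+D_s)+\nu\mathcal Ne^{D_g}]\,\xi$$
up to a negligible vector. We may replace $e^{D_g}$ by $S$ at a cost $O(\sqrt\varepsilon)$. It remains to identify the last term of (C2) with $IA\xi$.

**2. Projection onto the molecule.** For $\gamma\notin\Pi$, (P1) and (A1) give $\|V_\gamma F_\Pi/\omega(x_\gamma)\|\lesssim\varepsilon^{-1/2}$. By (B1), we may replace $V_\gamma F_\Pi$ by
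$$\phi_\gamma\,\langle V\chi,F_\Pi\rangle_\gamma/\langle\chi,\phi\rangle. \tag{C3}$$
At most two pairs $\alpha\in\Pi$ share an atom with $\gamma$. For these we expand $f_\alpha=\phi_\alpha+g_\alpha|aa\rangle$.

**3. Collisions with a molecule.** Let $\alpha$ be one of these pairs, and let $y$ be the position of its other atom relative to the center of $\gamma$. In the integration over $x=x_\gamma$, the variable $Z$ is fixed and $x_\alpha=\pm x/2-y$. Bound $|\xi_\Pi|$ by $\xi^*(Z)$ and integrate over the other pairs using Minkowski's inequality. What remains is a convolution, so (B3) gives
$$\Big\|\frac1{\omega(y)}\int|v(x)|\,|\xi_\Pi|\prod_{\beta\in\Pi}|v_\beta|\,d^3x\Big\|\lesssim\varepsilon^{3/2}\,\|v/\omega\|\,\|v_\alpha/\omega\|\prod_{\beta\ne\alpha}\|v_\beta\|. \tag{C4}$$
For $v=V\chi$ and $v_\alpha=\phi$, the right side is $\lesssim\varepsilon^{-1/2}$. By (B2), every term of (C3) that contains such a factor $\phi_\alpha$ is negligible.

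**4. Collisions in the open channel.** In the remaining term both atoms of $\gamma$ are in the state $|a\rangle$. Its amplitude is
$$F=\xi_\Pi\prod_{\alpha\cap\gamma\ne\emptyset}g_\alpha\prod_{\beta\cap\gamma=\emptyset}f_\beta .$$
Write the $aa$ component of $\chi$ as $1/(\sqrt{4\pi}|x|)+\tilde\phi$, so that $\|\tilde\phi/\omega\|\lesssim1$. The $aa$ component of $h\chi=0$ reads
$$(V\chi)_{aa}=-\sqrt{4\pi}\,\delta+\Delta\tilde\phi .$$
Since $F$ is $H^2$ in $x$, it follows that
$$\langle V\chi,F\,aa\rangle_\gamma=-\sqrt{4\pi}\,F|_{x=0}+\int\tilde\phi^{\,*}\,\Delta_xF\,d^3x. \tag{C5}$$

Expand $\Delta_xF$ by the product rule. The terms containing $q$ are negligible by (C4) and (B2), with $v=\tilde\phi$ and $v_\alpha=q$. For each other term, Cauchy–Schwarz bounds the norm of the integral by the norm of $\omega(x)$ times that term. The bounds are as follows.

| Differentiated factors | Estimate used | Bound |
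|---|---|---|
| second derivative of $\xi$ | (A2), second form | $\sqrt\varepsilon$ |
| $\nabla g\cdot\nabla\xi$ | (A2), first form | $\varepsilon^{-1/2}\varepsilon$ |
| $\nabla g_\alpha\cdot\nabla g_\beta$ | (A1) | $\varepsilon^{-1}\varepsilon^{3/2}$ |
| $s$ | (A1) | $\varepsilon^{3/2}$ |

The integral in (C5) thus gives a negligible contribution to (C3).

By (A1), the first term of (C5) has norm $O(1)$. At a cost $O(\sqrt\varepsilon)$ we may therefore replace $\langle\chi,\phi\rangle$ by 1, and $g$ by $g_0$. Now expand the remaining factors $f_\beta$. Let $\Sigma$ consist of $\gamma$ and those $\beta$ for which $\phi$ is chosen. The sum over $\Pi$ and $\gamma$ is then exactly $IA\xi$, with $A$ as in (7). This proves (10). ∎

## Appendix D: Local potentials

We return to the units $r_0=1$. Let $V=V(|x|)$ satisfy (P1), and let $\mathcal E\ge1/M$ on the complement of $|a\rangle$. Let $\chi$ be an $s$-wave solution of the form (1), where we assume only $\|\phi\|=1$. We show that the rest of (P2), and (P3), hold for small $\varepsilon$ with a larger $M$.

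**The bound in (P2).** The decay of $V$ gives $\|(1+|x|)^5V\chi\|\lesssim1$. The closed-channel components of $\phi$ are convolutions of $-V\chi$ with Yukawa kernels, so they obey the required weighted bound. For $r>2$, the open component satisfies
$$r\phi_{aa}(r)=\int_r^\infty(r'-r)\,r'\,(V\chi)_{aa}(r')\,dr',$$
because square integrability excludes the homogeneous solutions. Two applications of Hardy's inequality bound $r^3\phi_{aa}$ by $r^5V\chi$ in $L^2$. Hence $\|\phi/\omega\|\lesssim1$.

**Condition (P3).** Suppose that $\|p_{12}p_{13}\|\to1$ along a sequence with $\varepsilon\to0$. The functions $\phi$ are bounded in $H^2$ and in the weighted norm. A subsequence therefore converges in $L^2$ to a radial unit vector $\phi_0$, for which $\|p_{12}p_{13}\|=1$. Taking a weak-$*$ limit of the potentials gives $(r\phi_0)''=Y(r)\,r\phi_0$, with a bounded matrix $Y$.

For three atoms the operator $K$ of Appendix B is Hilbert–Schmidt, so its norm is attained. There are thus unit vectors $c_2$ and $c_3$ with
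$$|\phi_0(x_{12})|^2|c_3(y_3)|^2=|\phi_0(x_{13})|^2|c_2(y_2)|^2 .$$
Under this probability density $x_{12}$ and $y_3$ are independent, and so are their two linear combinations (B4).

The Darmois–Skitovich theorem [21] states that two independent real random variables are Gaussian if two linear combinations of them, with all coefficients nonzero, are independent. Applied along each direction, it shows that $|\phi_0|^2$ is a Gaussian. By the radial equation, $(r\phi_0)'$ then has Gaussian decay as well. However, Gronwall's inequality gives $|r\phi_0|+|(r\phi_0)'|\ge c\,e^{-Cr}$ with $c>0$. This contradiction proves (P3). ∎
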